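# Trung's bound for the Hilbert–Samuel function, by carrying and cancelling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trung bounded the Hilbert–Samuel function of a parameter ideal by an explicit polynomial, and showed that the bound is attained exactly for absolutely superficial sequences. We give a short proof by expanding elements as power series in the parameters. The bound is a sum over monomials, and it is attained exactly when no nonzero reduced series has value zero. The same argument identifies absolutely superficial sequences with $d$-sequences.

## 1. The theorem

Let $(A,\mathfrak m)$ be a Noetherian local ring, $M$ a finitely generated $A$-module, and $a_1,\dots,a_r\in\mathfrak m$. We omit the trivial case $r=0$. Put
$$\mathfrak q_i=(a_1,\dots,a_i),\qquad \mathfrak q_0=0,\qquad \mathfrak q=\mathfrak q_r,\qquad K_i=\mathfrak q_{i-1}M:a_i .$$
All colons are taken in $M$. The sequence is *absolutely superficial*, a notion due to Schenzel, if
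$$\big((\mathfrak q_{i-1}+\mathfrak q^{n+1})M:a_i\big)\cap\mathfrak qM=(\mathfrak q_{i-1}+\mathfrak q^{n})M\qquad(1\le i\le r,\ n\ge1).\tag{AS}$$
One form of Huneke's $d$-sequence condition is
$$K_i\cap\mathfrak qM=\mathfrak q_{i-1}M\qquad(1\le i\le r).\tag{D}$$

Set $L_0=\mathfrak qM$ and $L_i=K_i+\mathfrak qM$ for $1\le i\le r$. When $M/\mathfrak qM$ has finite length, set
$$c_j=\ell(M/L_j)\quad(0\le j\le r),\qquad c_{r+1}=0,\qquad e_i=c_{r-i}-c_{r-i+1}\quad(0\le i\le r).$$
Since $\ell\big(K_j/(K_j\cap\mathfrak qM)\big)=c_0-c_j$, these $e_i$ are the numbers $e_i(\mathfrak q;M)$ of [T, §4].

**Theorem** (Trung [T, Theorems 1.1 and 4.1]).

1. *Conditions* (AS) *and* (D) *are equivalent.*
2. *Suppose that $\ell(M/\mathfrak qM)<\infty$, as is the case for a system of parameters. Then*
$$\ell(M/\mathfrak q^{n+1}M)\ \le\ P(n):=\sum_{i=0}^r\binom{n+r-i}{r-i}e_i\qquad\text{for all }n\ge0 .$$
*If* (AS) *holds, equality holds for every $n$. If equality holds for infinitely many $n$, then* (AS) *holds.*

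We take part 2, together with the characterizations on which it rests, as the main theorem of [T]. Section 2 contains the whole proof. Section 3 adds the five other equivalent conditions of [T, Theorem 1.1], so that both of Trung's theorems are recovered in full.

### Earlier proofs

Trung's proof has three stages.

- He passes from (D) through further colon conditions to the intersection formula
$$K_i\cap\mathfrak q(a_i,\dots,a_r)^nM=\mathfrak q_{i-1}(a_i,\dots,a_r)^nM,$$
which he proves by induction on $i$ and $n$ with several cases. For rings, compare Huneke [H2, Theorem 2.1].
- He deduces the colon formula $\mathfrak q^{n+1}M:a_1=\mathfrak q^nM+K_1$, and from it (AS).
- He proves the inequality by induction on $r$, using a four-term exact sequence and following the $e_i$ from $M$ to $M/a_1M$. The equality case needs a second pass through this induction, with the colon formula. That pass is only indicated in [T].

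I know of no other proof of the full statement. Later work quotes the theorem [CC, §6], or studies powers of $d$-sequences through the same colon formula and multiplication by $a_1$ [AS, §3].

For sequences already known to be $d$-sequences, there are filtrations of the powers of $\mathfrak q$ [H1, R2], a description of the initial ideal of the Rees algebra [HTU], and Raghavan's short proof that $\mathfrak q$ is of linear type [R1]. These results bear on the direction "(D) implies equality". They do not address the inequality for arbitrary parameters or the converse.

### What is new

The new contribution is the proof. It compares (AS), (D) and equality of lengths with a single condition (R) on power series. One filtration gives the inequality and both directions of the equality case, through an exact formula for $P(n)-\ell(M/\mathfrak q^{n+1}M)$.

The intermediate colon conditions, the intersection formula, the colon formula and the induction on Hilbert functions are all avoided. The only outside inputs are Krull's intersection theorem and the basic properties of completion [M, §§7–8].

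The ingredients have familiar ancestors. Filtering by monomials occurs in [H1, R2, HTU]. Lemma 1 is a division procedure of Hironaka's kind, and stability is the notion of Eliahou and Kervaire [EK]. Removing one variable at a time by means of (D), as in Lemma 2, is also the idea of [R1]. For a regular sequence, (R) is a form of Rees's theorem that regular sequences are quasi-regular [M, Theorem 16.2].

## 2. The proof

### Reduced series

Completion is faithfully flat and preserves lengths. It commutes with sums, finite intersections and colons by an element. So we may assume that $A$ is complete. Then every series
$$F=\sum_u x_u\,u\in M[[X_1,\dots,X_r]],$$
where $u$ runs over the monomials, has a *value* $F(a)=\sum_u u(a)x_u\in M$. By Krull's theorem, every submodule of $M$ is closed.

Let $\mu(u)$ be the largest index of a variable dividing $u$, with $\mu(1)=0$. Call $F$ **reduced** if each nonzero coefficient $x_u$ lies outside $L_{\mu(u)}$. Our condition is:

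$$\text{The only reduced series with value }0\text{ is the zero series.}\tag{R}$$

If $u\ne1$ is a monomial in $X_i,\dots,X_r$, then $\mu(X_iu)=\mu(u)$. Hence, for $F\in M[[X_i,\dots,X_r]]$ without constant term,
$$F\text{ is reduced}\iff X_iF\text{ is reduced}.\tag{1}$$

Order the monomials by degree, and lexicographically within each degree:
$$1<X_r<\dots<X_1<X_r^2<X_{r-1}X_r<\cdots .$$
The *targets* of $u$ are the monomials $X_ku$ for $1\le k\le r$, and $X_ku/X_{\mu(u)}$ for $1\le k<\mu(u)$. All of them come after $u$. Since $a_jK_j\subseteq\mathfrak q_{j-1}M$, we have
$$u(a)L_{\mu(u)}\subseteq\sum_{v\text{ a target of }u}v(a)M.\tag{2}$$

For a set $B$ of monomials, write $BM=\sum_{u\in B}u(a)M$. Call $B$ *stable* if it contains all targets of its members. We use two kinds of stable set:

- the set $\{v:v>u\}$, for a fixed monomial $u$;
- the set $B_{i,n}$ of monomials that have degree greater than $n$ or involve one of $X_1,\dots,X_{i-1}$.

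Note that $B_{i,n}M=(\mathfrak q_{i-1}+\mathfrak q^{n+1})M$.

**Lemma 1 (carrying).** *If $B$ is stable, every element of $BM$ is the value of a reduced series supported on $B$.*

*Proof.* Write the element as the value of a polynomial supported on $B$, and go through the monomials in increasing order. Whenever the current coefficient $x_u$ is a nonzero element of $L_{\mu(u)}$, use (2) to replace $x_uu$ by terms on the targets of $u$ with the same total value.

The support stays in $B$, and no coefficient changes after its turn. So the polynomials converge to a reduced series supported on $B$. Its value agrees with the given element modulo every $\mathfrak q^nM$, and hence equals it. ∎

**Lemma 2 (cancelling).** *Assume* (D), *and let $1\le i\le r+1$. If $F\in M[[X_i,\dots,X_r]]$ is reduced and $F(a)\in\mathfrak q_{i-1}M$, then $F=0$.*

*Proof.* Choose a counterexample with $i$ maximal, and then with $F$ of least order. We have $i\le r$, because a reduced constant lying in $\mathfrak qM=L_0$ is zero.

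Setting $X_i=0$ in $F$ gives a reduced series with value in $\mathfrak q_iM$, which is zero by maximality of $i$. So $F=X_iG$, and $G(a)\in K_i$.

The constant term of $G$ therefore lies in $K_i+\mathfrak qM=L_i$. It is the coefficient of $X_i$ in the reduced series $F$, so it is zero. Thus $G$ is reduced by (1), and $G(a)\in K_i\cap\mathfrak qM=\mathfrak q_{i-1}M$. This makes $G$ a counterexample of smaller order. ∎

### Proof of part 1

**(AS) ⇒ (D).** By (AS) and Krull's theorem,
$$\mathfrak q_{i-1}M\subseteq K_i\cap\mathfrak qM\subseteq\bigcap_n(\mathfrak q_{i-1}+\mathfrak q^n)M=\mathfrak q_{i-1}M .$$

**(D) ⇒ (R).** This is Lemma 2 with $i=1$.

**(R) ⇒ (AS).** The inclusion $\supseteq$ in (AS) is clear. Let $x\in\mathfrak qM$ satisfy $a_ix\in B_{i,n}M$. By Lemma 1, $x$ is the value of a reduced series without constant term. Discard its terms in $B_{i,n-1}$. What remains is a reduced polynomial $F$ in $X_i,\dots,X_r$, with all terms of degree less than $n$, and
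$$x\equiv F(a)\pmod{(\mathfrak q_{i-1}+\mathfrak q^n)M}.$$

Hence $a_iF(a)\in B_{i,n}M$. By Lemma 1, $a_iF(a)=G(a)$ for a reduced series $G$ supported on $B_{i,n}$. On the other hand, $X_iF$ is reduced by (1) and is supported outside $B_{i,n}$. So $X_iF-G$ is reduced and has value $0$. By (R), $F=0$, and therefore $x\in(\mathfrak q_{i-1}+\mathfrak q^n)M$. ∎

### Proof of part 2

Exactly $\binom{n+j}{j}$ monomials of degree at most $n$ satisfy $\mu(u)\le j$. Therefore
$$\sum_{\deg u\le n}c_{\mu(u)}=\sum_{j=0}^r\binom{n+j}{j}(c_j-c_{j+1})=P(n).$$

Put $M_{\ge u}=\sum_{v\ge u}v(a)M$ and $M_{>u}=\sum_{v>u}v(a)M$. By (2), multiplication by $u(a)$ induces a surjection
$$\varphi_u:\ M/L_{\mu(u)}\longrightarrow M_{\ge u}/M_{>u}.$$
The modules on the right, for $\deg u\le n$, are the successive quotients of a filtration of $M/\mathfrak q^{n+1}M$. Adding lengths gives
$$\boxed{\ P(n)-\ell(M/\mathfrak q^{n+1}M)=\sum_{\deg u\le n}\ell(\ker\varphi_u).\ }$$

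This proves the inequality. It also shows that equality for infinitely many $n$, equality for all $n$, and injectivity of all the $\varphi_u$ are equivalent.

Finally, injectivity of all the $\varphi_u$ is condition (R). Indeed, if a nonzero reduced series has value $0$ and first term $x_uu$, then $x_u$ gives a nonzero element of $\ker\varphi_u$. Conversely, suppose that $x\notin L_{\mu(u)}$ and $u(a)x\in M_{>u}$. By Lemma 1, $u(a)x=G(a)$ with $G$ reduced and supported on $\{v:v>u\}$. Then $xu-G$ is a nonzero reduced series with value $0$.

We showed above that (R) is equivalent to (AS), so the theorem is proved. ∎

## 3. The other characterizations

Nothing in this section is needed for the theorem. In [T, Theorem 1.1], conditions (i) and (iv) are our (AS) and (D). The other five are listed below. Each is required for all $1\le i\le r$, with $N=\mathfrak q_{i-1}M$ and $\mathfrak b=(a_i,\dots,a_r)$.

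- **(ii)** The equality in (AS) holds for infinitely many $n$.
- **(iii)** $K_i\cap\mathfrak q\mathfrak b^nM=\mathfrak q_{i-1}\mathfrak b^nM$ for all $n\ge0$.
- **(v)** $N:a_i^2=N:\mathfrak q$.
- **(vi)** $N:a_i^m=N:\mathfrak q^n$ for all $m,n\ge1$.
- **(vii)** $K_i=N:\mathfrak q^\infty$, and every associated prime of $M/N$ that contains $a_i$ contains $\mathfrak q$.

**Proposition.** *Each of these conditions is equivalent to* (D).

*Proof.* **Condition (ii).** It follows from (AS). It implies (D), because the proof of (AS) ⇒ (D) needs only infinitely many $n$.

**Condition (iii).** The case $n=0$ is (D). Conversely, assume (D). We may again take $A$ complete. Put $W=\mathfrak q_{i-1}\mathfrak b^nM$, and let $C$ be the set of monomials in $X_i,\dots,X_r$ of degree greater than $n$. Then $\mathfrak q\mathfrak b^nM=W+CM$.

If a target $v$ of a member of $C$ is not in $C$, then $v=X_kw$, where $k<i$ and $w$ is a monomial in $X_i,\dots,X_r$ of degree at least $n$. Thus $v(a)M\subseteq W$. Carrying as in Lemma 1 and discarding such terms, we find that each $x\in\mathfrak q\mathfrak b^nM$ is congruent modulo $W$ to the value of a reduced series $F$ supported on $C$.

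If also $x\in K_i$, then $x\in N$ by (D), and so $F(a)\in N$. Lemma 2 gives $F=0$, so $x\in W$. The reverse inclusion is clear.

**Conditions (v)–(vii).** These are elementary manipulations, essentially as in [T], and use no completion. The associated primes of $(N:a_i^\infty)/N$ are those of $M/N$ that contain $a_i$. They all contain $\mathfrak q$ exactly when a power of $\mathfrak q$ kills this module. So (vii) says that
$$K_i=N:\mathfrak q^\infty=N:a_i^\infty .\tag{3}$$

*(D) ⇒ (vi).* We have $\mathfrak qK_i\subseteq K_i\cap\mathfrak qM=N$. If $a_i^mx\in N$ with $m\ge2$, then $a_i^{m-1}x\in K_i\cap\mathfrak qM=N$. Hence $N:a_i^m=K_i$ for all $m\ge1$, and
$$K_i\subseteq N:\mathfrak q^n\subseteq N:a_i^n=K_i .$$

*(vi) ⇒ (v).* Take $m=2$ and $n=1$.

*(v) ⇒ (vii).* From $N:\mathfrak q\subseteq K_i\subseteq N:a_i^2=N:\mathfrak q$ we get $N:a_i=N:a_i^2$. Hence
$$K_i=N:a_i^\infty\supseteq N:\mathfrak q^\infty\supseteq N:\mathfrak q=K_i,$$
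which is (3).

*(vii) ⇒ (D).* Let $x\in K_i\cap\mathfrak q_jM$ with $j\ge i$, and write $x=y+a_jz$ with $y\in\mathfrak q_{j-1}M$. By (3), $a_j^tx\in N\subseteq\mathfrak q_{j-1}M$ for some $t$, so $a_j^{t+1}z\in\mathfrak q_{j-1}M$. By (3) for the index $j$, we get $z\in K_j$, and therefore $x\in\mathfrak q_{j-1}M$. Descending from $j=r$ to $j=i$ gives (D). ∎
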